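\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}_\varepsilon}

\begin{document}

\title[A short proof of the Ginzburg--Landau thin-film limit]{A short proof of the thin-film limit of the Ginzburg--Landau heat flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Miura's theorem that the weighted average of the Ginzburg--Landau heat flow in a curved thin domain converges weakly to a solution of a limit equation on a closed hypersurface.
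We parametrize the thin direction by volume, which reduces the weighted average to an orthogonal projection.
A single energy inequality then yields the weak convergence and both of Miura's difference estimates, without any passage to the limit in the equation.
The proof also allows initial data of size $o(\eps^{-1/2})$ instead of $O(\eps^{-1/3+\alpha})$, where $\eps$ is the thickness, and improves the error bound on the hypersurface.
\end{abstract}

\maketitle

\section{Introduction} \label{S:Intro}

\subsection{Motivation}
This paper concerns the reduction of the Ginzburg--Landau heat flow in a thin layer around a closed hypersurface to an equation on that hypersurface.
The reduction was justified by Miura \cite{Miu24}, with a view to models of nematic liquid crystals.
Our purpose is to prove the results of \cite{Miu24} by a simpler argument.

Reaction-diffusion equations in thin domains were studied by Hale and Raugel \cite{HalRau92} in the flat case and by Prizzi, Rinaldi, and Rybakowski \cite{PrRiRy02} in the curved case.
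Miura's method, which averages the weak form with a Jacobian weight, has also been applied to the heat, Cahn--Hilliard, and $p$-Laplace equations \cite{Miu17,Miu25,Miu26}.
Other recent approaches to thin domains rely on Mosco convergence \cite{GiLaRy25} or on slow manifolds \cite{KueSul26}.
A special feature of \cite{Miu24} is how little is asked of the initial data.
Their averages converge only weakly, and their rescaled $L^2$-norms may diverge.
Hence, the energy estimate in the thin domain does not give a uniform bound for the solutions.

\subsection{Problem settings and main results}
Throughout, $\Gamma\subset\R^n$ is a closed hypersurface of class $C^3$, with outward unit normal $\nu$ and principal curvatures $\kappa_1,\dots,\kappa_{n-1}$.
We fix $\lambda>0$ and $g_0,g_1\in C^1(\Gamma)$ with $g=g_1-g_0>0$, and put
\begin{align*}
  \Omega_\eps=\{y+r\nu(y)\mid y\in\Gamma,\ \eps g_0(y)<r<\eps g_1(y)\}
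\end{align*}
for small $\eps>0$.
The thin-domain problem and the limit problem, both for $\R^N$-valued functions with arbitrary $n$ and $N$, are
\begin{align} \label{E:Thin}
  \left\{
  \begin{alignedat}{2}
    \partial_tu^\eps-\Delta u^\eps+\lambda(|u^\eps|^2-1)u^\eps&=0&\quad&\text{in }\Omega_\eps\times(0,\infty),\\
    \partial_{\nu_\eps}u^\eps&=0&\quad&\text{on }\partial\Omega_\eps\times(0,\infty),\\
    u^\eps(0)&=u_0^\eps&\quad&\text{in }\Omega_\eps,
  \end{alignedat}
  \right.
\end{align}
where $\nu_\eps$ is the outer normal of $\partial\Omega_\eps$, and
\begin{align} \label{E:Lim}
  \left\{
  \begin{alignedat}{2}
    \partial_tv-g^{-1}\mathrm{div}_\Gamma(g\nabla_\Gamma v)+\lambda(|v|^2-1)v&=0&\quad&\text{on }\Gamma\times(0,\infty),\\
    v(0)&=v_0&\quad&\text{on }\Gamma.
  \end{alignedat}
  \right.
\end{align}
Weak solutions are meant in the sense of \cite{Miu24}, which we recall in Section \ref{S:Weak}.
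They are compared through the weighted average
\begin{align*}
  \M u(y)=\frac{1}{\eps g(y)}\int_{\eps g_0(y)}^{\eps g_1(y)}u\bigl(y+r\nu(y)\bigr)J(y,r)\,dr,\quad J(y,r)=\prod_{i=1}^{n-1}\{1-r\kappa_i(y)\}.
\end{align*}
For bounded initial data, we set $K_\eps=\max\{1,\|u_0^\eps\|_{L^\infty(\Omega_\eps)}\}$.
The main theorem is as follows.

\begin{theorem} \label{T:Weak}
Let $u_0^\eps\in L^\infty(\Omega_\eps)^N$ and $v_0\in L^2(\Gamma)^N$ be such that, as $\eps\to0$,
\begin{itemize}
  \item[(a)] $\eps K_\eps^2\to0$,
  \item[(b)] $\M u_0^\eps\to v_0$ weakly in $L^2(\Gamma)^N$.
\end{itemize}
Then \eqref{E:Thin} and \eqref{E:Lim} have unique global weak solutions $u^\eps$ and $v$, which belong to
\begin{align*}
  C([0,\infty);L^2(S)^N)\cap L^2_{loc}([0,\infty);H^1(S)^N)\cap L^4_{loc}([0,\infty);L^4(S)^N)
\end{align*}
with $S=\Omega_\eps$ and $S=\Gamma$, respectively.
For every $T>0$,
\begin{align*}
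  \lim_{\eps\to0}\M u^\eps=v\quad\text{weakly in}\quad L^2(0,T;H^1(\Gamma)^N)\cap L^4(0,T;L^4(\Gamma)^N).
\end{align*}
\end{theorem}

The same argument gives two difference estimates.
In both, $u^\eps$ and $v$ are the global weak solutions to \eqref{E:Thin} and \eqref{E:Lim}, $T>0$ is arbitrary, and $c$ is independent of $\eps$, $\lambda$, $T$, and the initial data.
We write $\bar v(y+r\nu(y))=v(y)$.

\begin{theorem} \label{T:Sur}
If $u_0^\eps\in L^\infty(\Omega_\eps)^N$ and $v_0\in L^2(\Gamma)^N$, then
\begin{multline*}
  \|\M u^\eps-v\|_{C([0,T];L^2(\Gamma))}+\|\nabla_\Gamma(\M u^\eps-v)\|_{L^2(0,T;L^2(\Gamma))}\\
  \leq ce^{c(1+\lambda)T}\Bigl\{\|\M u_0^\eps-v_0\|_{L^2(\Gamma)}+(1+\lambda)^{1/2}\eps K_\eps^2\Bigr\}.
\end{multline*}
In particular, the left-hand side tends to zero if \emph{(a)} holds and the convergence in \emph{(b)} is strong.
\end{theorem}

\begin{theorem} \label{T:Dom}
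If $u_0^\eps\in L^2(\Omega_\eps)^N$ and $v_0\in L^2(\Gamma)^N$, then
\begin{multline*}
  \eps^{-1/2}\Bigl(\|u^\eps-\bar v\|_{C([0,T];L^2(\Omega_\eps))}+\|\nabla(u^\eps-\bar v)\|_{L^2(0,T;L^2(\Omega_\eps))}\Bigr)\\
  \leq ce^{c(1+\lambda)T}\Bigl(\eps^{-1/2}\|u_0^\eps-\bar v_0\|_{L^2(\Omega_\eps)}+\eps\|v_0\|_{L^2(\Gamma)}\Bigr).
\end{multline*}
\end{theorem}

These statements contain \cite[Theorems 1.1--1.3]{Miu24}.
Indeed, the first two theorems there assume $\|u_0^\eps\|_{L^\infty(\Omega_\eps)}\leq c_1\eps^{-1/3+\alpha}$ with $c_1\geq1$ and $\alpha\in(0,1/3]$, and the second one has the error term $(1+\lambda)\eps^{3\alpha}$.
Under that assumption,
\begin{align*}
  \eps K_\eps^2\leq c_1^2\eps^{1/3+2\alpha}\leq c_1^2\eps^{3\alpha}.
\end{align*}
The third theorem is unchanged.

\subsection{Idea of proof}
The proof in \cite{Miu24} computes $\nabla_\Gamma\M$ and estimates how far $\M$ is from commuting with the gradient, the square, and the cube.
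It then passes to the limit in the averaged equation by the Aubin--Lions lemma.
Each of the three theorems has its own energy argument.
We replace these steps by three observations.

First, we map $\Gamma\times(0,1)$ onto $\Omega_\eps$ so that the new variable $s\in(0,1)$ is the fraction of volume along each normal segment.
The Jacobian is then independent of $s$ and can be absorbed into the test function at a cost of order $\eps$.
Up to a factor $1+O(\eps)$, the operator $\M$ becomes $Q=\int_0^1\cdot\,ds$, which commutes exactly with the principal part of the rescaled equation.

Second, we do not estimate the average of the cubic term $f(a)=|a|^2a$.
If $U$ is the rescaled solution, then orthogonality gives
\begin{align} \label{E:Key}
  \bigl(f(U)-f(v),QU-v\bigr)=\bigl(f(U)-f(v),U-v\bigr)-\bigl(f(U)-f(QU),U-QU\bigr).
\end{align}
The first term on the right controls the $L^4$-norm of $U-v$.
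The second is quadratic in $U-QU$, and so it carries a factor $\eps^2$.
This leads to one energy inequality for both $QU-v$ and $U-v$ (Lemma \ref{L:Main}), from which Theorems \ref{T:Sur} and \ref{T:Dom} are read off.

Third, that inequality may be started at any time $\tau$.
For almost every $\tau$, the functions $(QU-v)(\tau)$ converge strongly along a subsequence.
Thus, any weak limit $w_*$ of $QU-v$ satisfies $\|w_*(t)\|\leq C\|w_*(\tau)\|$, and letting $\tau\to0$ gives $w_*=0$.
No limit has to be taken in the nonlinear term.

For fixed $\eps$, we obtain existence and the maximum principle together by truncating the nonlinearity.
This avoids the Galerkin scheme and the chain rule for truncations of weak solutions in \cite[Sections 8 and 9]{Miu24}.
Apart from calculus in Sobolev spaces and weak compactness, we use only Rellich's theorem and the linear heat equation.

Several ingredients are borrowed.
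From \cite{Miu24} we take the use of the maximum principle and of the monotonicity of $f$, as well as the idea of testing the limit equation with an averaged function.
Rescaling to a fixed domain and splitting off the mean go back to \cite{HalRau92}; see \cite{Kva22,KueSul26} for tubular neighborhoods, with an affine normal variable.
Parametrizing by volume is the classical change of variables by a distribution function, and equivolumetric coordinates of curved layers appear in a different context in \cite{YoKuRa19}.
Truncation and restarting at a good time are familiar devices for parabolic equations.
Our contribution is to combine the volume coordinate with \eqref{E:Key} so that one inequality proves all three theorems.

\subsection{Organization of the paper}
Sections \ref{S:Prelim} and \ref{S:Weak} collect notations and standard facts on weak solutions.
The volume coordinate is introduced in Section \ref{S:Ave}, and the main results are proved in Section \ref{S:TFL}.
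Section \ref{S:Aux} contains the proofs of two classical lemmas in which $\eps$ plays no role.

\section{Preliminaries} \label{S:Prelim}
The letter $c$ stands for positive constants that depend only on $\Gamma$, $g_0$, $g_1$, $N$, and the number $\delta$ fixed below.

\subsection{Curved thin domain and reference cylinder}
The Weingarten map $W=-\nabla_\Gamma\nu$ is a symmetric matrix field of class $C^1$ with $W\nu=0$ and $J(y,r)=\det(I_n-rW(y))$.
We fix $\delta>0$ such that $(y,r)\mapsto y+r\nu(y)$ is a diffeomorphism from $\Gamma\times[-\delta,\delta]$ onto its image.
Its Jacobian is $J$, and $c^{-1}\leq J\leq c$ (see \cite[Section 14.6]{GilTru01}).
As in \cite{Miu24}, we always take $\eps\in(0,1)$ so small that $\eps|g_0|,\eps|g_1|<\delta$.

Let $X=\Gamma\times(0,1)$, with points $(y,s)$.
We work on three sets $S$, each with a measure $\mu$ and a gradient $D$ acting componentwise:
\begin{alignat*}{3}
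  S&=\Omega_\eps:&\quad d\mu&=dx,&\quad D\phi&=\nabla\phi,\\
  S&=\Gamma:&\quad d\mu&=g\,d\mathcal{H}^{n-1},&\quad D\phi&=\nabla_\Gamma\phi,\\
  S&=X:&\quad d\mu&=g\,d\mathcal{H}^{n-1}ds,&\quad D\phi&=\nabla_\Gamma\phi+(\eps g)^{-1}(\partial_s\phi)\nu.
\end{alignat*}
We write $(\phi,\psi)=\int_S\phi\cdot\psi\,d\mu$ whenever the integral exists, and $\|\cdot\|$ and $\|\cdot\|_4$ for the norms of $L^2(\mu)$ and $L^4(\mu)$.
A function on $\Gamma$ is also regarded as a function on $X$ independent of $s$, which changes neither its norms nor its gradient.
From now on, we drop the superscript $N$ from function spaces.

\subsection{Function spaces}
Let $V(S)=H^1(S)\cap L^4(S)$ and
\begin{gather*}
  Z_T(S)=L^2(0,T;H^1(S))\cap L^4(0,T;L^4(S)),\\
  E_T(S)=\{w\in Z_T(S)\mid\partial_tw\in Z_T(S)'\},
\end{gather*}
where $Z_T(S)'=L^2(0,T;H^1(S)')+L^{4/3}(0,T;L^{4/3}(S))$.
Here, $\partial_tw$ is defined by $\langle\partial_tw,\phi\rangle=\frac{d}{dt}(w,\phi)$ in $\mathcal{D}'(0,T)$ for all $\phi\in V(S)$.
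The space $Z_T(S)$ is reflexive, and so is $E_T(S)$, being a closed subspace of $Z_T(S)\times Z_T(S)'$.
The next lemma is classical (cf.\ \cite{Lio69} and \cite[Section 3]{Miu24}); a proof is given in Section \ref{S:Aux}.

\begin{lemma} \label{L:Chain}
The space $E_T(S)$ is continuously embedded into $C([0,T];L^2(S))$.
For $w\in E_T(S)$, the function $\|w\|^2$ is absolutely continuous and $\frac{d}{dt}\|w\|^2=2\langle\partial_tw,w\rangle$.
\end{lemma}

\subsection{Cubic term}
For $f(a)=|a|^2a$ and $a,b\in\R^N$, expanding both sides shows that
\begin{align*}
  2\{f(a)-f(b)\}\cdot(a-b)=(|a|^2+|b|^2)|a-b|^2+\{(a+b)\cdot(a-b)\}^2.
\end{align*}
Since $|a\pm b|^2\leq2(|a|^2+|b|^2)$, it follows that
\begin{align} \label{E:Mono}
  \tfrac14|a-b|^4\leq\{f(a)-f(b)\}\cdot(a-b)\leq\tfrac32(|a|^2+|b|^2)|a-b|^2.
\end{align}

\section{Definition and properties of weak solutions} \label{S:Weak}
We treat \eqref{E:Thin} and \eqref{E:Lim} together, taking $S=\Omega_\eps$ and $S=\Gamma$, respectively.

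\begin{definition} \label{D:Weak}
A global weak solution with initial data $u_0\in L^2(S)$ is a function $u$ that lies in $E_T(S)$ for every $T>0$ and satisfies $u(0)=u_0$ and
\begin{align} \label{E:WF}
  \frac{d}{dt}(u,\phi)+(Du,D\phi)+\lambda(f(u)-u,\phi)=0\quad\text{in }\mathcal{D}'(0,\infty)\text{ for all }\phi\in V(S).
\end{align}
\end{definition}

This agrees with \cite[Section 4]{Miu24}, where test functions are taken from $Z_T(S)$.
Indeed, the products $\theta(t)\phi$ with $\theta\in C_c^\infty(0,T)$ span a dense subspace of $Z_T(S)$, and multiplication by $g$ is an isomorphism of $Z_T(\Gamma)$.
Note also that a function in $Z_T(S)$ satisfying \eqref{E:WF} automatically lies in $E_T(S)$.

If $z$ is the difference of two weak solutions, then Lemma \ref{L:Chain} and \eqref{E:Mono} give
\begin{align*}
  \frac{d}{dt}\|z\|^2+2\|Dz\|^2+\frac\lambda2\|z\|_4^4\leq2\lambda\|z\|^2.
\end{align*}
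Hence, by Gronwall's inequality,
\begin{align} \label{E:Stab}
  \|z(t)\|^2+\int_0^t\Bigl(2\|Dz\|^2+\frac\lambda2\|z\|_4^4\Bigr)\,d\tau\leq e^{2\lambda t}\|z(0)\|^2.
\end{align}
In particular, weak solutions are unique.
Since zero is a solution, \eqref{E:Stab} also holds when $z$ is itself a weak solution.
The following lemma is proved in Section \ref{S:Aux}.

\begin{lemma} \label{L:Exist}
Every $u_0\in L^2(S)$ admits a global weak solution $u$.
If $K\geq1$ and $|u_0|\leq K$ a.e., then $|u|\leq K$ a.e.
\end{lemma}

\section{Weighted average in the volume coordinate} \label{S:Ave}

\subsection{Average on the cylinder}
For a function $\phi$ on $X$, let $Q\phi(y)=\int_0^1\phi(y,s)\,ds$.
Then $Q$ is the orthogonal projection of $L^2(\mu)$ onto the functions independent of $s$, and $\|Q\phi\|_4\leq\|\phi\|_4$.
For $\phi,\psi\in H^1(X)$, the field $DQ\phi=Q\nabla_\Gamma\phi$ is tangential, so that
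\begin{align} \label{E:Q}
  (DQ\phi,D\psi)=(D\phi,DQ\psi),\quad\|DQ\phi\|\leq\|D\phi\|.
\end{align}
Moreover, Poincar\'e's inequality on $(0,1)$ gives
\begin{align} \label{E:Poin}
  \|\phi-Q\phi\|\leq\|\partial_s\phi\|\leq c\eps\|D\phi\|.
\end{align}

\subsection{Change of variables}
The geometry of $\Omega_\eps$ enters only through the next lemma.

\begin{lemma} \label{L:Flat}
Let $m=\M1$.
There exist a $C^1$ diffeomorphism $\Phi\colon\overline X\to\overline\Omega_\eps$ of the form $\Phi(y,s)=y+\eps\rho(y,s)\nu(y)$ and an invertible matrix field $B$ on $X$ such that
\begin{align} \label{E:Near}
  c^{-1}\leq m\leq c,\quad\|m-1\|_{C^1(\Gamma)}\leq c\eps,\quad|B-I_n|+|B^{-1}-I_n|\leq c\eps,
\end{align}
and $U=u\circ\Phi$ satisfies
\begin{align} \label{E:Flat}
  \int_{\Omega_\eps}u\,dx=\eps\int_XmU\,d\mu,\quad\M u=mQU,\quad DU=B\,(\nabla u)\circ\Phi.
\end{align}
The first two identities hold for $u\in L^1(\Omega_\eps)$ and the last one for $u\in H^1(\Omega_\eps)$.
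\end{lemma}

\begin{proof}
Put $j(y,\sigma)=\det(I_n-\eps\sigma W(y))$ for $g_0(y)\leq\sigma\leq g_1(y)$.
Then $c^{-1}\leq j\leq c$, and $j-1$ and its first derivatives are bounded by $c\eps$.
Since $m(y)=\int_0^1j(y,g_0(y)+sg(y))\,ds$, the bounds for $m$ follow.
We define $\rho$ by
\begin{align} \label{E:Rho}
  \int_{g_0(y)}^{\rho(y,s)}j(y,\sigma)\,d\sigma=s\,g(y)m(y),\quad0\leq s\leq1.
\end{align}
Then $\rho(y,\cdot)$ increases from $g_0(y)$ to $g_1(y)$, and $\rho$ is of class $C^1$ by the implicit function theorem.
Differentiating \eqref{E:Rho}, we get $\partial_s\rho=gm/j(y,\rho)$ and $|\nabla_\Gamma\rho|\leq c$.
Thus $\Phi$ is a diffeomorphism, and the substitution $r=\eps\rho(y,s)$ turns $J\,dr$ into $\eps gm\,ds$.
This proves the first two identities in \eqref{E:Flat}.

By the chain rule, the third identity holds with
\begin{align*}
  B=I_n-\eps\rho W+\eps\nabla_\Gamma\rho\otimes\nu+\Bigl(\frac{m}{j(y,\rho)}-1\Bigr)\nu\otimes\nu,
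\end{align*}
where $a\otimes b=ab^T$.
Clearly $|B-I_n|\leq c\eps$.
With respect to the splitting $T_y\Gamma\oplus\R\nu$, the matrix $B$ is block triangular with determinant $j\cdot(m/j)=m\geq c^{-1}$.
Hence $|B^{-1}|\leq c$ and $|B^{-1}-I_n|\leq c\eps$.
\end{proof}

\section{Thin-film limit problem} \label{S:TFL}
In this section, $u^\eps$ and $v$ are the global weak solutions to \eqref{E:Thin} and \eqref{E:Lim}, and $U=u^\eps\circ\Phi$.
The symbols $(\cdot,\cdot)$, $\|\cdot\|$, $\|\cdot\|_4$, and $D$ refer to $X$.

\subsection{Weak forms on the cylinder}
By \eqref{E:Stab} for $u^\eps$ and Lemma \ref{L:Flat},
\begin{align} \label{E:Ener}
  \max_{[0,T]}\|U\|^2+\int_0^T\|DU\|^2\,dt\leq ce^{2\lambda T}\|U(0)\|^2.
\end{align}
Let $\phi\in V(X)$.
We test \eqref{E:WF} for $u^\eps$ with $\eps^{-1}(\phi/m)\circ\Phi^{-1}$ and use \eqref{E:Flat} to get
\begin{align} \label{E:WFX}
  \frac{d}{dt}(U,\phi)+(DU,D\phi)+\lambda(f(U)-U,\phi)=R(\phi),
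\end{align}
where $R(\phi)=(DU,D\phi)-\bigl(B^{-1}DU,B^{-1}mD(\phi/m)\bigr)$.
Since
\begin{align*}
  mD(\phi/m)=D\phi-m^{-1}\nabla_\Gamma m\otimes\phi,
\end{align*}
the bounds \eqref{E:Near} show that
\begin{align} \label{E:Res}
  |R(\phi)|\leq c\eps\|DU\|\bigl(\|\phi\|+\|D\phi\|\bigr).
\end{align}
On the other hand, $v$ satisfies \eqref{E:WFX} with zero on the right-hand side.
This follows from \eqref{E:WF} on $\Gamma$ with the test function $Q\phi$, and from \eqref{E:Q}.

\subsection{Energy inequality for the difference}

\begin{lemma} \label{L:Main}
Let either $\Pi=\mathrm{Id}$ and $K=0$, or else $u_0^\eps\in L^\infty(\Omega_\eps)$, $\Pi=Q$, and $K=K_\eps$.
Then $w=\Pi U-v$ satisfies, for all $0\leq\tau<T$,
\begin{multline} \label{E:Main}
  \max_{[\tau,T]}\|w\|^2+\int_\tau^T\bigl(\|Dw\|^2+\lambda\|U-v\|_4^4\bigr)\,dt\\
  \leq ce^{c(1+\lambda)T}\Bigl\{\|w(\tau)\|^2+\eps^2(1+\lambda K^2)\|U(0)\|^2\Bigr\}.
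\end{multline}
\end{lemma}

\begin{proof}
For $\phi\in V(X)$, we test the equations of $U$ and $v$ with $\Pi\phi$ and subtract.
Since $w=\Pi(U-v)$, we obtain from \eqref{E:Q} that
\begin{align} \label{E:Diff}
  \frac{d}{dt}(w,\phi)+(Dw,D\phi)+\lambda\bigl(f(U)-f(v),\Pi\phi\bigr)=\lambda(w,\phi)+R(\Pi\phi).
\end{align}
In particular, $w\in E_T(X)$.
We claim that
\begin{align} \label{E:Cubic}
  \bigl(f(U)-f(v),w\bigr)\geq\tfrac14\|U-v\|_4^4-c\eps^2K^2\|DU\|^2.
\end{align}
For $\Pi=\mathrm{Id}$, this is \eqref{E:Mono}.
For $\Pi=Q$, the function $f(QU)-f(v)$ is independent of $s$, so its pairing with $U-QU$ vanishes.
Writing $w=(U-v)-(U-QU)$, we get \eqref{E:Key}.
As $|U|,|QU|\leq K$ by Lemma \ref{L:Exist}, the two bounds in \eqref{E:Mono} yield
\begin{align*}
  \bigl(f(U)-f(v),w\bigr)\geq\tfrac14\|U-v\|_4^4-3K^2\|U-QU\|^2,
\end{align*}
and \eqref{E:Cubic} follows from \eqref{E:Poin}.

Now we pair \eqref{E:Diff} with $w=\Pi w$.
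By Lemma \ref{L:Chain}, \eqref{E:Res}, \eqref{E:Cubic}, and Young's inequality,
\begin{align*}
  \frac{d}{dt}\|w\|^2+\|Dw\|^2+\frac\lambda2\|U-v\|_4^4\leq(1+2\lambda)\|w\|^2+c\eps^2(1+\lambda K^2)\|DU\|^2.
\end{align*}
Gronwall's inequality on $[\tau,T]$ and \eqref{E:Ener} give \eqref{E:Main}.
\end{proof}

When $\Pi=Q$, we have $\|U(0)\|\leq cK_\eps$, and the last term of \eqref{E:Main} satisfies
\begin{align} \label{E:Err}
  \eps^2(1+\lambda K_\eps^2)\|U(0)\|^2\leq c(1+\lambda)(\eps K_\eps^2)^2.
\end{align}

\subsection{Weak convergence}

\begin{proof}[Proof of Theorem \ref{T:Weak}]
The existence, uniqueness, and regularity of $u^\eps$ and $v$ are given by Lemma \ref{L:Exist}, \eqref{E:Stab}, and Lemma \ref{L:Chain}.
Fix $T>0$ and a sequence $\eps_k\to0$.
We mark the corresponding objects by the index $k$ and put $w_k=QU_k-v$, so that
\begin{align*}
  \mathcal{M}_{\eps_k}u^{\eps_k}=m_k(v+w_k),\quad m_k\to1\quad\text{in }C^1(\Gamma).
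\end{align*}
It is therefore enough to find a subsequence along which $w_k\to0$ weakly in $Z_T(\Gamma)$.

By (b), $w_k(0)\to0$ weakly in $L^2(\Gamma)$, and by (a), the right-hand side of \eqref{E:Err} tends to zero.
Hence, \eqref{E:Main} with $\tau=0$ shows that $U_k$ is bounded in $L^4(X\times(0,T))$ and $w_k$ is bounded in $Z_T(\Gamma)$.
Thus $f(U_k)$ is bounded in $L^{4/3}(X\times(0,T))$.
Also, the norm of $R_k$ in $L^2(0,T;H^1(\Gamma)')$ is at most $ce^{\lambda T}\eps_kK_{\eps_k}$ by \eqref{E:Ener} and \eqref{E:Res}.
So \eqref{E:Diff} with $\phi\in V(\Gamma)$ shows that $w_k$ is bounded in $E_T(\Gamma)$.
After passing to a subsequence, $w_k\to w_*$ weakly in $E_T(\Gamma)$.
By Lemma \ref{L:Chain}, $w_*\in C([0,T];L^2(\Gamma))$ and
\begin{align} \label{E:Slice}
  w_k(t)\to w_*(t)\quad\text{weakly in }L^2(\Gamma)\text{ for every }t\in[0,T].
\end{align}
In particular, $w_*(0)=0$.

By Fatou's lemma, $\liminf_k\|w_k(\tau)\|_{H^1(\Gamma)}<\infty$ for almost every $\tau\in(0,T)$.
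For such a $\tau$, Rellich's theorem and \eqref{E:Slice} give a subsequence, depending on $\tau$, along which $w_k(\tau)\to w_*(\tau)$ strongly in $L^2(\Gamma)$.
We let $k\to\infty$ in \eqref{E:Main} along this subsequence and use \eqref{E:Slice} on the left-hand side to get
\begin{align*}
  \|w_*(t)\|^2\leq ce^{c(1+\lambda)T}\|w_*(\tau)\|^2\quad\text{for all }t\in[\tau,T].
\end{align*}
As $\tau\to0$ through such times, the right-hand side tends to zero by the continuity of $w_*$.
Hence $w_*=0$.
\end{proof}

\subsection{Difference estimates on the surface and in the thin domain}

\begin{proof}[Proof of Theorem \ref{T:Sur}]
We have $\M u^\eps-v=w+h$ with $w=QU-v$ and $h=(m-1)QU$.
By \eqref{E:Q}, \eqref{E:Near}, and \eqref{E:Ener},
\begin{align*}
  \max_{[0,T]}\|h\|^2+\int_0^T\|Dh\|^2\,dt\leq c(1+T)e^{2\lambda T}\eps^2K_\eps^2.
\end{align*}
Similarly, $\|w(0)\|\leq\|\M u_0^\eps-v_0\|+c\eps K_\eps$.
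Since $K_\eps\geq1$, the theorem follows from \eqref{E:Main} with $\tau=0$ and \eqref{E:Err}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Dom}]
Take $\Pi=\mathrm{Id}$, so that $w=(u^\eps-\bar v)\circ\Phi$.
By Lemma \ref{L:Flat}, the norms $\|w\|$ and $\|Dw\|$ are comparable, uniformly in $\eps$, to $\eps^{-1/2}\|u^\eps-\bar v\|_{L^2(\Omega_\eps)}$ and $\eps^{-1/2}\|\nabla(u^\eps-\bar v)\|_{L^2(\Omega_\eps)}$.
The theorem follows from \eqref{E:Main} with $\tau=0$ and $K=0$, since $\|U(0)\|\leq\|w(0)\|+\|v_0\|$.
\end{proof}

\section{Proofs of auxiliary lemmas} \label{S:Aux}

\begin{proof}[Proof of Lemma \ref{L:Chain}]
For $w\in C^1([0,T];V(S))$, we have
\begin{align} \label{E:FTC}
  \|w(t)\|^2=\|w(\tau)\|^2+2\int_\tau^t\langle\partial_tw,w\rangle\,dt',\quad t,\tau\in[0,T].
\end{align}
Averaging over $\tau$ gives $\max_{[0,T]}\|w\|\leq C_T\|w\|_{E_T(S)}$.
This bound and \eqref{E:FTC} extend to all of $E_T(S)$ once we know that such functions are dense.

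Let $w\in E_T(S)$ and write $\partial_tw=F_1+F_2$, where $F_1\in L^2(0,T;H^1(S)')$ and $F_2\in L^{4/3}(0,T;L^{4/3}(S))$.
Reflect $w$ evenly, and $F_1$ and $F_2$ oddly, at $t=0$ and $t=T$.
Since $w\in W^{1,1}(0,T;V(S)')$, the identity $\partial_tw=F_1+F_2$ persists on $(-T,2T)$.
The mollifications in time of $w$, $F_1$, and $F_2$ converge on $(0,T)$, each in its own space.
Hence, those of $w$ converge to $w$ in $E_T(S)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:Exist}]
Let $A$ be the nonnegative self-adjoint operator in $L^2(\mu)$ associated with the form $(D\phi,D\psi)$ on $H^1(S)$.
We use the following standard consequence of the spectral theorem.
For $u_0\in L^2(S)$ and $h\in L^2(0,T;L^2(S))$, the function
\begin{align} \label{E:Duh}
  u(t)=e^{-tA}u_0+\int_0^te^{-(t-\tau)A}h(\tau)\,d\tau
\end{align}
lies in $C([0,T];L^2(S))\cap L^2(0,T;H^1(S))\cap H^1_{loc}((0,T];L^2(S))$, and for almost every $t$ it satisfies $(\partial_tu,\phi)+(Du,D\phi)=(h,\phi)$ for all $\phi\in H^1(S)$.

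Suppose first that $|u_0|\leq K$ with $K\geq1$.
Let $p$ be the nearest point projection of $\R^N$ onto the ball $\{|a|\leq K\}$, and let $G(a)=\lambda(1-|p(a)|^2)p(a)$.
Since $G$ is globally Lipschitz, Picard iteration gives a solution $u\in C([0,\infty);L^2(S))$ to \eqref{E:Duh} with $h=G(u)$.
We test its equation with $u-p(u)$.
The Lipschitz map $a-p(a)$ is the gradient of $\frac12|a-p(a)|^2$, so for almost every $t>0$,
\begin{align*}
  \frac12\frac{d}{dt}\|u-p(u)\|^2=-\|Du\|^2+\bigl(Du,D[p(u)]\bigr)+\bigl(G(u),u-p(u)\bigr)\leq0.
\end{align*}
Here, $\|D[p(u)]\|\leq\|Du\|$ because $p$ is $1$-Lipschitz, and $G(a)\cdot(a-p(a))\leq0$ because $K\geq1$.
As $u_0=p(u_0)$, we conclude that $u=p(u)$.
Thus $|u|\leq K$ and $G(u)=\lambda(u-f(u))$, so $u$ is a global weak solution.

For general $u_0\in L^2(S)$, take bounded data converging to $u_0$ in $L^2(S)$.
By \eqref{E:Stab}, the corresponding solutions $u_k$ converge in $C([0,T];L^2(S))\cap Z_T(S)$ for every $T>0$ to a function $u$ with $u(0)=u_0$.
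Then $f(u_k)\to f(u)$ in $L^{4/3}(S\times(0,T))$, and $u$ satisfies \eqref{E:WF}.
\end{proof}

\end{document}
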